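# Non-primitive AF algebras with faithful factor representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Katsura constructed a prime AF algebra that is not primitive, and two non-isomorphic AF algebras with the same Bratteli diagram. We strengthen both results at once. In ZFC there are two unital AF algebras with the same Bratteli diagram, both weakly dense in the same II₁ factor, of which exactly one is primitive. In particular, the kernel of a factor representation need not be a primitive ideal. We also prove in ZFC that every factor with separable predual that is not of type I contains a weakly dense non-primitive C\*-algebra. This algebra can be taken nuclear if the factor is injective.

## 1. Introduction

A C\*-algebra is *prime* if any two nonzero closed ideals have nonzero intersection. It is *primitive* if it has a faithful irreducible representation. As in [K1], an *AF algebra* is the closure of the union of a directed family of finite-dimensional C\*-subalgebras.

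If $A$ is weakly dense in a factor, so is every nonzero ideal of $A$. Hence

$$\text{primitive}\ \Longrightarrow\ \text{has a faithful factor representation}\ \Longrightarrow\ \text{prime}.$$

### Previous results

Dixmier [D] proved that separable prime C\*-algebras are primitive. Weaver [W] found the first prime C\*-algebra that is not primitive, and Katsura [K1, Theorem 1.7] found an AF example. Further examples are due to Katsura [K2], Crabb [Cr], and Abrams and Tomforde [AT].

In the examples of [W] and [K1], every state vanishes on a nonzero ideal, so no cyclic representation is faithful. By [AT], no prime non-primitive graph C\*-algebra has a faithful cyclic representation either. These algebras therefore have no faithful state, no faithful factor representation, and no faithful representation on a separable Hilbert space. They show that the *second* implication above cannot be reversed. To our knowledge it was not known whether the *first* can be reversed, or whether a prime C\*-algebra acting on a separable Hilbert space must be primitive.

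Katsura's other main result [K1, Theorem 1.6] gives two non-isomorphic AF algebras with directed families of finite-dimensional subalgebras that define the same Bratteli diagram. Those algebras are not prime. His final remark observes that the diagram does not determine primitivity if one allows redundant inductive systems, which do not come from directed families of subalgebras. Farah and Katsura [FK] later constructed many non-isomorphic simple AF algebras with the same density and K-theory. Being simple, these are all primitive.

### New results

Write $\mathfrak c=2^{\aleph_0}$. Theorems A and B are proved in ZFC.

**Theorem A.** *There are a II₁ factor $\mathcal M$ and unital, weakly dense AF subalgebras $A,\tilde A\subset\mathcal M$ of density $\mathfrak c$ such that:*

1. *$A$ and $\tilde A$ have directed families of finite-dimensional subalgebras, ordered by inclusion and with dense unions, that define isomorphic Bratteli diagrams;*
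2. *$A$ is not primitive;*
3. *$\tilde A$ is primitive.*

*In particular, $A$ is a prime non-primitive AF algebra with a faithful factorial tracial state.*

The factor $\mathcal M$ has nonseparable predual. A different construction gives examples on separable Hilbert spaces, in every factor where an example can exist.

**Theorem B.** *Let $M$ be a factor with separable predual that is not of type I. Let $B\subset M$ be a separable, unital, weakly dense C\*-subalgebra. Then there is a non-primitive C\*-algebra $A$ with $B\subset A\subset M$. If $B$ is nuclear, $A$ can be taken nuclear.*

**Corollary.** *Let $M$ be a factor with separable predual.*

1. *$M$ is of type I if and only if all its weakly dense C\*-subalgebras are primitive.*
2. *$M$ has a weakly dense, nuclear, non-primitive C\*-subalgebra if and only if $M$ is injective and not of type I.*

Under the continuum hypothesis (CH), the AF property and separable representability can be combined.

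**Theorem C.** *Assume CH. The hyperfinite II₁ factor $\mathcal R$ with separable predual contains a unital, weakly dense, non-primitive AF algebra.*

We do not know whether CH can be removed from Theorem C.

### Method and credit

Each construction adjoins nonzero elements to a base algebra in such a way that a faithful irreducible representation would remain irreducible on the base. Every irreducible representation of the base is then ruled out by one of the new elements. The idea of forcing new generators into the weak closure of a fixed base appears in Tanaka's solution of Naimark's problem [T].

The projections in Sections 2 and 4 are those of restricted infinite tensor products [B]. Lemma 2.1 uses a closing-off argument for pure states, as in [AW]. Lemma 2.2 combines Sierpiński's almost disjoint convergent sequences with a diagonalization in the style of van Douwen. Lemma 3.5 uses the standard convexity argument for central sequences; compare [AP]. The main new estimate is Proposition 3.2.

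Besides textbook facts, we use two results, only for the assertions about nuclearity.

* A nuclear C\*-algebra generates an injective von Neumann algebra in every representation. Conversely, $A$ is nuclear if $A^{**}$ is injective [EL, CE].
* An injective factor with separable predual contains a weakly dense, separable, unital AF algebra [Co].

Representations of unital algebras are assumed to be unital.

## 2. Proof of Theorem A

For a set $S$ put $U_S=\bigotimes_{i\in S}M_2(\mathbb C)$, with tracial state $\tau$. In this section $U=U_{\mathbb R}$, and $\mathcal M$ is the II₁ factor generated by $U$ in the GNS representation of $\tau$. For disjoint $S,T\subset\mathbb R$, elements $a\in U_S''$ and $b\in U_T''$ commute and satisfy $\tau(ab)=\tau(a)\tau(b)$.

### 2.1. Detecting pure states

A *word* is an element $w=\pm\bigotimes_{i\in F}u_i$ of $U$, where $F=\operatorname{supp}w$ is a nonempty finite set and each $u_i$ is one of the three Pauli matrices. Words are self-adjoint unitaries of trace zero. The words supported in $S$, together with $1$, span a dense subspace of $U_S$. If $|\operatorname{supp}w|=k$, let $t(w)\in\mathbb R^k$ be the increasing enumeration of the support.

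A *cloud* is a nonempty countable set $x$ of words, with pairwise disjoint supports of a common size $k$, such that $t(x)\subset\mathbb R^k$ has no isolated points. Let $X$ be the set of all clouds. There are $\mathfrak c$ words, so $|X|\le\mathfrak c$.

**Lemma 2.1.** *For every pure state $\varphi$ of $U$ there are $x\in X$ and $\eta>0$ such that $\varphi(w)\ge\eta$ for all $w\in x$.*

*Proof.* We first show that for each countable $C\subset\mathbb R$ there is a word $w$ supported outside $C$ with $\varphi(w)>0$.

Let $(\pi,\xi)$ be the GNS representation of $\varphi$, and let $P$ be the projection onto $\mathbb C\xi$. Put $C_0=C$. Given a countable set $C_j$, the space $\overline{\pi(U_{C_j})\xi}$ is separable. By irreducibility and Kaplansky's density theorem, there are self-adjoint contractions $c_{j,n}\in U$ such that $\pi(c_{j,n})\to P$ pointwise on this space as $n\to\infty$. Choose a countable $C_{j+1}\supset C_j$ with all $c_{j,n}\in U_{C_{j+1}}$.

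Put $D=\bigcup_jC_j$. For $a\in U_{C_j}$ and $b\in U_{\mathbb R\setminus D}$,

$$\varphi(ba)=\lim_n\langle\pi(ba)\xi,\pi(c_{j,n})\xi\rangle=\lim_n\langle\pi(b)\pi(c_{j,n})\pi(a)\xi,\xi\rangle=\varphi(a)\varphi(b).$$

So $\varphi$ is a product state on $U_D\otimes U_{\mathbb R\setminus D}$. Since $\varphi$ is pure, so is its restriction to $U_{\mathbb R\setminus D}$. That restriction is therefore not the trace, and it is nonzero on some word. Changing the sign of the word if necessary proves the claim.

It follows that a maximal family of disjointly supported words with $\varphi(w)>0$ is uncountable. It has an uncountable subfamily $W$ in which all supports have one size $k$ and all values $\varphi(w)$ are at least some $\eta>0$. The condensation points of $t(W)$ that belong to $t(W)$ form a nonempty set without isolated points. A countable dense subset of this set gives the required cloud. ∎

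**Lemma 2.2.** *One can choose, for each $x\in X$, a sequence $(w^x_i)_{i\ge1}$ of distinct members of $x$ so that the sets $S^x=\bigcup_i\operatorname{supp}w^x_i$ have pairwise finite intersections.*

*Proof.* Fix a cloud $x$. We claim that $\overline{t(x)}$ contains $\mathfrak c$ points whose sets of coordinates are pairwise disjoint.

Let $Q$ be a closed cube centred at a point of $t(x)$. Its interior contains two distinct points of $t(x)$, and these have disjoint sets of coordinates. So $Q$ contains arbitrarily small closed cubes $Q_0,Q_1$, centred at these points, such that no coordinate of a point of $Q_0$ equals any coordinate of a point of $Q_1$. Iterate, with diameters tending to zero. The branches of the resulting binary tree of cubes give the required points.

Enumerate $X$ in order type at most $\mathfrak c$. Recursively choose $z_x\in\overline{t(x)}$ whose set of coordinates is disjoint from those of all earlier $z_y$. This is possible because fewer than $\mathfrak c$ reals have been used, and each rules out at most one of the points in the claim.

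As $t(x)$ has no isolated points, there are distinct $w_i^x\in x$ with $t(w_i^x)\to z_x$. The set $S^x$ is bounded, and all its accumulation points are coordinates of $z_x$. If $S^x\cap S^y$ were infinite for some $x\ne y$, it would have an accumulation point that is a coordinate of both $z_x$ and $z_y$. This is impossible. ∎

### 2.2. The two algebras

For $x\in X$, cut $(w_i^x)$ into consecutive groups, the $n$-th having $8^n$ terms ($n\ge1$). Let $T_n^x$ be the average of the $n$-th group, and let $F_n^x$ be the union of its supports. The finite sets $F^x_n$ partition $S^x$. Define projections in $U_{F_n^x}$ by

$$q_n^x=1_{[2^{-n},1]}(T_n^x),\qquad p_n^x=1-q_n^x .$$

Under $\tau$, the words $w_i^x$ are independent symmetric signs. Chebyshev's inequality and functional calculus give

$$0<\tau(q_n^x)\le4^n\tau\big((T_n^x)^2\big)=2^{-n},\qquad T_n^x\le2^{-n}+q_n^x. \tag{2.1}$$

Let $e_n^x=\prod_{m\ge n}p_m^x\in\mathcal M$, a strong limit of decreasing projections. Then $0<\tau(e_n^x)<1$, the projections $e_n^x$ increase with $n$, and

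$$e_l^x=p_l^x\cdots p_{n-1}^x\,e_n^x\qquad(l<n). \tag{2.2}$$

Define
$$A=C^*\big(U,\ e_n^x : x\in X,\ n\ge1\big)\subset\mathcal M .$$

To define $\tilde A$, replace each $w_i^x$ by the word with the same support, sign $+$, and all tensor factors equal to $\operatorname{diag}(1,-1)$. The same formulas produce $\tilde p_n^x$, $\tilde e_n^x$ and $\tilde A$. For each $x$ the new words are again independent symmetric signs, so

$$\tau(\tilde p_n^x)=\tau(p_n^x). \tag{2.3}$$

Both algebras contain $U$ and have $\mathfrak c$ generators. So they are weakly dense in $\mathcal M$ and have density $\mathfrak c$.

### 2.3. The common Bratteli diagram

Let $\Lambda$ be the set of pairs $(F,E)$ of finite sets $F\subset\mathbb R$, $E\subset X$ such that:

* for each $x\in E$ there is $\nu(x,F)\ge1$ with $F\cap S^x=\bigcup_{m<\nu(x,F)}F_m^x$;
* the sets $S^x\setminus F$, for $x\in E$, are pairwise disjoint.

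Order $\Lambda$ by inclusion in both coordinates. For any finite $F_0\subset\mathbb R$ and $E\subset X$, Lemma 2.2 shows that

$$\Big(F_0\cup\bigcup_{x\in E}\bigcup_{m<n}F_m^x,\ E\Big)\in\Lambda\quad\text{for all large }n, \tag{2.4}$$

with $\nu=n$ for every $x\in E$. So $\Lambda$ is directed. Put

$$A_{F,E}=C^*\big(U_F,\ e^x_{\nu(x,F)}:x\in E\big).$$

The projection $e^x_{\nu(x,F)}$ belongs to $U_{S^x\setminus F}''$. Hence these projections commute with each other and with $U_F$, and they are independent under $\tau$. For each $D\subset E$, the projection

$$z_D=\prod_{x\in D}e^x_{\nu(x,F)}\prod_{x\in E\setminus D}\big(1-e^x_{\nu(x,F)}\big)$$

is therefore nonzero, and

$$A_{F,E}=\bigoplus_{D\subset E}U_Fz_D\cong\bigoplus_{D\subset E}M_{2^{|F|}}(\mathbb C).$$

Suppose $(F,E)\le(F',E')$. For $x\in E$, (2.2) gives $e^x_{\nu(x,F)}=r_x\,e^x_{\nu(x,F')}$, where

$$r_x=\prod_{\nu(x,F)\le m<\nu(x,F')}p_m^x\in U_{F'\setminus F}.$$

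So $A_{F,E}\subset A_{F',E'}$. By (2.2) and (2.4), the union of these algebras is dense in $A$. Thus $A$ is AF.

We next compute the multiplicities. Let $z'_{D'}$, for $D'\subset E'$, be the minimal central projections of $A_{F',E'}$. Then $z_Dz'_{D'}=0$ unless $D\subset D'$, in which case

$$z_Dz'_{D'}=z'_{D'}\prod_{x\in D}r_x\prod_{x\in(E\cap D')\setminus D}(1-r_x).$$

The $r_x$ are supported on pairwise disjoint sets. So the multiplicity of the summand $D$ in the summand $D'$ is $0$ if $D\not\subset D'$, and otherwise it is

$$2^{|F'\setminus F|}\prod_{x\in D}\tau(r_x)\prod_{x\in(E\cap D')\setminus D}\big(1-\tau(r_x)\big). \tag{2.5}$$

Finally, the order on $\Lambda$ is exactly inclusion of subalgebras. Suppose $A_{F,E}\subset A_{F',E'}$. The relative commutant of $U_{F'}$ in $A_{F',E'}$ is abelian and contains $U_{F\setminus F'}$, so $F\subset F'$. If there were $x\in E\setminus E'$, then for large $m$ the algebra $A_{F',E'}$ would commute with $U_{F_m^x}$. But $e^x_{\nu(x,F)}$ does not, because it has the non-scalar tensor factor $p_m^x$. So $E\subset E'$.

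Everything in this subsection applies equally to $\tilde A$ and its subalgebras $\tilde A_{F,E}$. The index set and the matrix sizes are the same. By (2.3), so are the multiplicities (2.5). This proves (1).

### 2.4. $A$ is not primitive

Suppose $\pi$ is a faithful irreducible representation of $A$. For $x\in X$, let $P_x=\sup_n\pi(e_n^x)$.

For large $n$, the projection $e_n^x$ commutes with any given $U_F$ with $F$ finite. By Lemma 2.2 it also commutes, for large $n$, with any given $e_l^y$. So $P_x\in\pi(A)'=\mathbb C1$. Since $\pi$ is faithful, $P_x\neq0$, and hence $P_x=1$.

Apply $\pi$ to (2.2) and let $n\to\infty$. This gives

$$\pi(e_l^x)=\text{s-}\lim_n\pi(p_l^x\cdots p_{n-1}^x)\in\pi(U)''.$$

Thus $\pi|_U$ is irreducible. Let $\varphi$ be a vector state of $\pi$. Its restriction to $U$ is pure, so Lemma 2.1 provides $x$ and $\eta>0$ with $\varphi(T_n^x)\ge\eta$ for all $n$. By (2.1),

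$$\eta-2^{-n}\le\varphi(q_n^x)\le\varphi(1-e_n^x).$$

The right side tends to $0$ because $P_x=1$. This contradiction proves (2).

### 2.5. $\tilde A$ is primitive

Let $\theta$ be the pure product state of $U$ given by the vector $2^{-1/2}(1,1)$ in every tensor factor. Let $(\rho,\zeta)$ be its GNS representation. The states $\theta$ and $\tau$ agree on the diagonal subalgebra of $U$, which contains every $\tilde p_n^x$. Put

$$f_n^x=\text{s-}\lim_m\rho(\tilde p_n^x\cdots\tilde p_m^x).$$

Fix $(F,E)\in\Lambda$. The projections $f^x_{\nu(x,F)}$, for $x\in E$, commute with each other and with $\rho(U_F)$. Their joint distribution in the vector $\zeta$ equals that of the $\tilde e^x_{\nu(x,F)}$ under $\tau$. In particular, all the products corresponding to the $z_D$ are nonzero. So $\rho|_{U_F}$ extends to an injective representation of $\tilde A_{F,E}$ sending $\tilde e^x_{\nu(x,F)}$ to $f^x_{\nu(x,F)}$.

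These representations are compatible, because $f_l^x=\rho(\tilde p_l^x\cdots\tilde p_{n-1}^x)f_n^x$. They define an isometric representation of $\tilde A$, which is irreducible because it extends $\rho$. This proves (3) and completes the proof of Theorem A. ∎

## 3. Proof of Theorem B

Almost disjoint supports are no longer available. We replace the projections $e^x_n$ by exponentials of sums of almost central elements with weights $1/n$. Since $\sum1/n=\infty$, such an exponential can vanish in a prescribed irreducible representation. Since $\sum1/n^2<\infty$, the tails of any two such exponentials will turn out to commute asymptotically.

### 3.1. Elementary inequalities

For bounded positive operators $H,K$ and any bounded operator $T$,

$$\|[e^{-H},T]\|\le\|[H,T]\|,\qquad\|e^{-(H+K)}-e^{-H}e^{-K}\|\le\|[H,K]\|. \tag{3.1}$$

For the first, differentiate $e^{-sH}Te^{-(1-s)H}$ on $[0,1]$. For the second, the derivative of $e^{-(1-s)(H+K)}e^{-sH}e^{-sK}$ is $e^{-(1-s)(H+K)}[K,e^{-sH}]e^{-sK}$, and the first inequality applies.

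We have $e^{-H}=f\big((1+H)^{-1}\big)$, where $f\in C[0,1]$ is given by $f(r)=e^{1-1/r}$ and $f(0)=0$. Approximating $f$ by polynomials gives a nondecreasing function $\omega$, with $\omega(t)\to0$ as $t\to0$, such that

$$\|[e^{-H},T]\|\le\omega\big(\|[(1+H)^{-1},T]\|\big)\qquad(H\ge0,\ \|T\|\le1). \tag{3.2}$$

For positive contractions $h,g$, put $\gamma(h,g)=\min\{\|[h,g^{1/2}]\|,\ \|[g,h^{1/2}]\|\}$. Then

$$\|[h,g]\|\le2\gamma(h,g),\qquad hg+gh\ge-2\gamma(h,g). \tag{3.3}$$

The second inequality follows from the identity $hg+gh=2g^{1/2}hg^{1/2}+[g^{1/2},[g^{1/2},h]]$ and its counterpart with $h$ and $g$ exchanged.

### 3.2. Tests and the commutator estimate

Fix a sequence $(a_l)_{l\ge1}$ of positive contractions in $B$, every tail of which is dense in the set of positive contractions of $B$. A *test* is a sequence of integers $x=(k_n)_{n\ge0}$ with $1\le k_0<k_1<\cdots$ and

$$\|[a_{k_n},a_j^{1/2}]\|\le2^{-k_{n-1}}\qquad(n\ge1,\ j\le k_{n-1}). \tag{3.4}$$

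Note that $k_{n-1}\ge n$. For $n\geq1$ put

$$h_n^x=\frac1n\,a_{k_n},\qquad I_n^x=(k_{n-1},k_n]\cap\mathbb N .$$

For any two tests $x=(k_n)$ and $y=(l_n)$, possibly equal,

$$I_i^x\cap I_j^y=\emptyset\quad\Longrightarrow\quad\gamma(h_i^x,h_j^y)\le2^{-\max(i,j)}. \tag{3.5}$$

Indeed, by symmetry we may assume $l_j\le k_{i-1}$. Then (3.4) applies, and $k_{i-1}\ge\max(i,j)$.

The following quantities tend to zero as $N\to\infty$:

$$\delta_N=\sum_{i,j\ge N}2^{-\max(i,j)},\qquad\varepsilon_N=\Big(\sum_{j\ge N}j^{-2}\Big)^{1/2},\qquad\beta_N=2\varepsilon_N\sqrt{2+2\delta_N}+2\delta_N .$$

In the next two statements, $x$ and $y$ are tests, $P$ and $Q$ are finite sets of integers $\ge N$, and

$$H=\sum_{i\in P}h_i^x,\qquad G=\sum_{j\in Q}h_j^y .$$

**Lemma 3.1.** *Suppose that each interval $I_i^x$ with $i\in P$ meets at most two of the intervals $I_j^y$ with $j\in Q$. Then $\|[e^{-H},e^{-G}]\|\le\omega(\beta_N)$.*

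*Proof.* Write $h_i=h_i^x$ and $g_j=h_j^y$. For $j\in Q$, let $K_j$ be the sum of those $h_i$, $i\in P$, for which $I_i^x$ meets $I_j^y$. By (3.3) and (3.5),

$$\Big\|[H,G]-\sum_{j\in Q}[K_j,g_j]\Big\|\le2\delta_N. \tag{3.6}$$

Let $m_{ii'}\in\{0,1,2\}$ be the number of $j\in Q$ such that $I_j^y$ meets both $I_i^x$ and $I_{i'}^x$. Then

$$2H^2-\sum_{j\in Q}K_j^2=\sum_{i,i'\in P}(2-m_{ii'})\,\frac{h_ih_{i'}+h_{i'}h_i}{2}\ \ge\ -2\delta_N .$$

Here the terms with $i=i'$ are positive, and (3.3) and (3.5) apply to the others.

Put $V=(1+H)^{-1}$. Since $VH^2V\le1$, we get $\sum_jVK_j^2V\le2+2\delta_N$. The Cauchy–Schwarz inequality for a row and a column of operators gives

$$\Big\|\sum_jVg_jK_jV\Big\|\le\Big\|\sum_jVg_j^2V\Big\|^{1/2}\Big\|\sum_jVK_j^2V\Big\|^{1/2}\le\varepsilon_N\sqrt{2+2\delta_N}.$$

The adjoint $\sum_jVK_jg_jV$ satisfies the same bound. Since $[V,G]=-V[H,G]V$, (3.6) yields $\|[V,G]\|\le\beta_N$. By (3.1), $\|[V,e^{-G}]\|\le\beta_N$. Now apply (3.2). ∎

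**Proposition 3.2.** *With no assumption on how the intervals meet,*
$$\|[e^{-H},e^{-G}]\|\le\eta_N:=2\omega(\beta_N)+4\delta_N .$$

*Proof.* Let $P_1$ be the set of $i\in P$ such that $I_i^x$ is contained in some $I_j^y$ with $j\in Q$. Let $P_2=P\setminus P_1$, and write $H=H_1+H_2$ accordingly.

Each $I_i^x$ with $i\in P_1$ meets only one $I_j^y$. So Lemma 3.1 applies to the pair $(H_1,G)$.

If $i\in P_2$, $j\in Q$ and $I_i^x$ meets $I_j^y$, then $I_i^x$ contains the first or the last point of $I_j^y$. So each $I_j^y$ with $j\in Q$ meets at most two of the $I_i^x$ with $i\in P_2$. Hence Lemma 3.1 applies to the pair $(G,H_2)$.

It follows that $\|[e^{-H_1}e^{-H_2},e^{-G}]\|\le2\omega(\beta_N)$. By (3.1), (3.3) and (3.5), $\|e^{-H}-e^{-H_1}e^{-H_2}\|\le2\delta_N$. The estimate follows. ∎

### 3.3. The algebra

For a test $x$ and $1\le n<m$, put

$$b_{n,m}^x=\exp\Big(-\sum_{i=n}^{m-1}h_i^x\Big)\in B .$$

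In every representation $\sigma$ of $B$ the limit

$$d_n^x(\sigma)=\text{s-}\lim_{m\to\infty}\sigma(b_{n,m}^x)\in\sigma(B)''$$

exists. Indeed, the resolvents $\big(1+\sum_{i=n}^{m-1}\sigma(h_i^x)\big)^{-1}$ decrease with $m$, and functional calculus by $f$ is strongly continuous on positive contractions.

Represent $M$ faithfully and normally, and let $\iota\colon B\to M$ be the inclusion. Put $e_n^x=d_n^x(\iota)$. This is a positive contraction in $M$. Define

$$A=C^*\big(B,\ e_n^x: x\text{ a test},\ n\ge1\big)\subset M .$$

**Lemma 3.3.** *For each test $x$,*
$$\|e_n^x-b_{n,m}^xe_m^x\|\le4m2^{-m}\qquad(n<m), \tag{3.7}$$
*and $\lim_n\|[e_n^x,a]\|=0$ for every $a\in A$.*

*Proof.* Multiplication is strongly continuous on bounded sets, and norm bounds pass to strong limits. By (3.1), (3.3) and (3.5), the left side of (3.7) is therefore at most $\sum_{i<m\le j}2\cdot2^{-j}\le4m2^{-m}$.

In the same way, (3.1), (3.3) and (3.4) give $\|[e_n^x,a_j]\|\le\sum_{i\ge n}2\cdot2^{-i}$ for $n\ge j$. So $\|[e_n^x,b]\|\to0$ for every $b\in B$.

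Let $y$ be any test. Proposition 3.2 gives $\|[e_n^x,e_m^y]\|\le\eta_m$ for $n\ge m$. Fix $l$, and use (3.7) to approximate $e_l^y$ by $b_{l,m}^ye_m^y$. We obtain

$$\limsup_n\|[e_n^x,e_l^y]\|\le8m2^{-m}+\eta_m\qquad\text{for every }m>l .$$

The right side tends to $0$ as $m\to\infty$. So the bounded sequence $(e_n^x)_n$ asymptotically commutes with all generators of $A$, and hence with all of $A$. ∎

**Lemma 3.4.** *Let $\pi$ be a representation of $A$ and let $x$ be a test. There is an element $Z_x$ of the centre of $\pi(A)''$ such that*
$$\pi(e_n^x)=d_n^x(\pi|_B)\,Z_x\qquad\text{for all }n.$$

*Proof.* Let $Z_x$ be the weak operator limit of a subnet of $(\pi(e_m^x))_m$. It is central by Lemma 3.3. For vectors $\xi,\zeta$, (3.7) gives

$$\langle\pi(e_n^x)\xi,\zeta\rangle=\lim_m\big\langle\pi(e_m^x)\xi,\ \pi(b_{n,m}^x)\zeta\big\rangle .$$

Along the subnet, the first entry is bounded and converges weakly to $Z_x\xi$. The second converges in norm to $d_n^x(\pi|_B)\zeta$. ∎

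**Lemma 3.5.** *For every irreducible representation $\sigma$ of $B$ there is a test $x$ with $d_1^x(\sigma)=0$ and $e_1^x\ne0$.*

*Proof.* As $B$ is separable, $\sigma$ acts on a separable Hilbert space. Let $\rho$ be a faithful normal state on $\sigma(B)''$, and put $\varphi=\rho\circ\sigma$. Let $\psi$ be a normal state on $M$.

Both $\sigma$ and $\iota$ are factor representations, and only $\sigma$ is of type I. So they are disjoint. Hence there is a central projection $z\in B^{**}$ on which the normal extensions of $\sigma$ and $\iota$ take the values $1$ and $0$, respectively.

By Kaplansky's theorem, some net of positive contractions $c_\lambda\in B$ converges to $z$ in the weak\* topology. For each fixed $k$, the tuples

$$\Big([c_\lambda,a_1^{1/2}],\ \dots,\ [c_\lambda,a_k^{1/2}],\ \psi(c_\lambda),\ 1-\varphi(c_\lambda)\Big)$$

converge weakly to $0$ in the Banach space $B^k\oplus\mathbb C^2$. By the Hahn–Banach theorem, a convex combination of the $c_\lambda$ makes this tuple as small in norm as we wish. Such a combination can be approximated by some $a_l$ with $l>k$.

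Starting with $k_0=1$, we can therefore recursively construct a test $x=(k_n)$ such that

$$\psi(a_{k_n})\le4^{-n},\qquad\varphi(a_{k_n})\ge1-4^{-n}\qquad(n\ge1).$$

For $m\ge2$ put $H_m=\sum_{i<m}h_i^x$ and $s_m=\sum_{i<m}1/i$. Then $0\le H_m\le s_m$, and convexity of the exponential gives

$$1-H_m\ \le\ e^{-H_m}\ \le\ 1-\frac{H_m}{s_m}+e^{-s_m}.$$

The left inequality gives $\psi(e_1^x)\ge1-\sum_{n\ge1}4^{-n}>0$. The right inequality gives

$$\varphi(e^{-H_m})\le\frac1{s_m}\sum_{i<m}\frac{4^{-i}}{i}+e^{-s_m}\longrightarrow0 .$$

So $\rho(d_1^x(\sigma))=0$. Since $\rho$ is faithful, $d_1^x(\sigma)=0$. ∎

### 3.4. Conclusion

*Proof of Theorem B.* Let $\pi$ be an irreducible representation of $A$. Every $Z_x$ in Lemma 3.4 is a scalar, so $\pi(A)\subset\pi(B)''$. Thus $\sigma=\pi|_B$ is irreducible. Choose $x$ for $\sigma$ by Lemma 3.5. Then $e_1^x\ne0$, whereas

$$\pi(e_1^x)=d_1^x(\sigma)Z_x=0 .$$

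So $\pi$ is not faithful, and $A$ is not primitive.

Now suppose $B$ is nuclear. Lemma 3.4, applied to the universal representation, shows that $A^{**}$ is generated by $B$ and the centre $\mathcal Z$ of $A^{**}$. So $A^{**}$ is the weak closure of the image of the nuclear C\*-algebra $B\otimes\mathcal Z$ under the multiplication map. Hence $A^{**}$ is injective, and $A$ is nuclear. ∎

*Proof of the Corollary.* A weakly dense C\*-subalgebra of $\mathcal B(\mathcal H)$ acts faithfully and irreducibly on $\mathcal H$. Every factor with separable predual has a separable, unital, weakly dense C\*-subalgebra. So (1) follows from Theorem B.

For (2), a factor with a weakly dense nuclear subalgebra is injective, and type I is excluded by (1). Conversely, if $M$ is injective and not of type I, apply Theorem B with $B$ an AF algebra. ∎

## 4. Proof of Theorem C

In this section $U=U_{\mathbb N}$, which is weakly dense in $\mathcal R$. Intervals are intervals of integers.

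A *system* $s$ consists of an infinite set $C_s=\{c_1<c_2<\cdots\}\subset\mathbb N$ and nonzero projections $p_j\in U_{[c_j,c_{j+1})}$ with $\sum_j\tau(1-p_j)<\infty$. For $c<d$ in $C_s$, let $p_s[c,d)$ be the product of the $p_j$ with $c\le c_j<d$. Put $e_s(c)=\inf_dp_s[c,d)\in\mathcal R$. These projections are nonzero, they increase to $1$ as $c\to\infty$, and

$$e_s(c)=p_s[c,d)\,e_s(d). \tag{4.1}$$

A system $t$ *refines $s$ beyond $N$* if $C_t\cap[N,\infty)\subset C_s$ and $p_t[c,d)\le p_s[c,d)$ for all $c<d$ in $C_t\cap[N,\infty)$. It *refines* $s$ if this holds for some $N$. Refinement is reflexive and transitive.

For a representation $\sigma$ of $U$, put $e_s^\sigma(c)=\inf_d\sigma(p_s[c,d))$. We say that $s$ *excludes* $\sigma$ if $\sup_ce_s^\sigma(c)\ne1$.

**Lemma 4.1.** *If $s_{j+1}$ refines $s_j$ for every $j\ge1$, then some system refines all the $s_j$.*

*Proof.* Choose $c_1<c_2<\cdots$ with $c_j\in C_{s_j}$ so large that $s_j$ refines $s_1,\dots,s_j$ beyond $c_j$ and $\tau(e_{s_j}(c_j))\ge1-2^{-j}$. Then $c_{j+1}\in C_{s_j}$. The projections $p_j=p_{s_j}[c_j,c_{j+1})$ define a system that refines each $s_i$ beyond $c_i$. ∎

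**Lemma 4.2.** *For every system $s$ and every irreducible representation $\sigma$ of $U$, some refinement of $s$ excludes $\sigma$.*

*Proof.* We may assume that $s$ does not exclude $\sigma$. Choose $c_1\in C_s$ with $e_s^\sigma(c_1)\ne0$ and $\tau(e_s(c_1))>1/2$. Let $\xi$ be a unit vector in the range of $e_s^\sigma(c_1)$, and let $\varphi$ be its vector state.

Suppose $c_j\in C_s$ has been chosen. The restriction of $\sigma$ to $U_{[c_j,\infty)}$ is a finite multiple of an irreducible representation, so it is disjoint from the trace representation. By Kaplansky's theorem there are $c_{j+1}>c_j$ in $C_s$ and a positive contraction $h\in U_{[c_j,c_{j+1})}$ with $\tau(h)<2^{-j-2}$ and $\varphi(h)>3/4$.

Put $p=p_s[c_j,c_{j+1})$ and $q=1_{[1/4,1]}(php)\le p$. Since $\sigma(p)\xi=\xi$,

$$\tau(q)\le4\tau(h)<2^{-j},\qquad\varphi(q)\ge\varphi(php)-\tfrac14=\varphi(h)-\tfrac14>\tfrac12 .$$

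Let $p_j=p-q$, which is nonzero because $\tau(p)>1/2$. These projections define a system $t$ refining $s$. It excludes $\sigma$, because $\langle e_t^\sigma(c_j)\xi,\xi\rangle\le\varphi(p_j)<1/2$ for all $j$. ∎

*Proof of Theorem C.* The separable algebra $U$ has at most $\mathfrak c$ states. By CH, its irreducible representations can be listed, up to equivalence, as $(\sigma_\alpha)_{\alpha<\omega_1}$. By Lemmas 4.1 and 4.2 we can recursively choose systems $s_\alpha$ such that $s_\alpha$ refines all earlier systems and excludes $\sigma_\alpha$.

Let $E\subset\omega_1$ be finite and nonempty. Call $N$ *good for $E$* if $N\in C_{s_\alpha}$ for all $\alpha\in E$, and $s_\beta$ refines $s_\alpha$ beyond $N$ whenever $\alpha<\beta$ in $E$. All sufficiently large elements of $C_{s_{\max E}}$ are good for $E$.

For good $N$, the projections $e_{s_\alpha}(N)$, $\alpha\in E$, form a chain and commute with $U_{[0,N)}$. So they are central in the finite-dimensional algebra

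$$A_{E,N}=C^*\big(U_{[0,N)},\ e_{s_\alpha}(N):\alpha\in E\big).$$

By (4.1), $A_{E,N}\subset A_{E',N'}$ when $E\subset E'$ and $N\le N'$. The closure $A$ of the union of this directed family is a unital AF algebra with $U\subset A\subset\mathcal R$.

Suppose $\pi$ is a faithful irreducible representation of $A$, and let $\sigma=\pi|_U$. The projection $P_\alpha=\sup_c\pi(e_{s_\alpha}(c))$ commutes with each $\pi(A_{E,N})$, because $e_{s_\alpha}(N')$ is central in $A_{E\cup\{\alpha\},N'}$ for arbitrarily large $N'$. As $\pi$ is faithful and irreducible, $P_\alpha=1$.

Applying $\pi$ to (4.1) and letting $d\to\infty$ gives $\pi(e_{s_\alpha}(c))=e_{s_\alpha}^\sigma(c)\in\sigma(U)''$. Hence $\sigma$ is irreducible, and no $s_\alpha$ excludes it. This contradicts the choice of the systems. ∎
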